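# Perfect complexes on the $p$-adic twistor stack by Picard iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anschütz, Le Bras, Rodríguez Camargo and Scholze proved that a smooth partially proper rigid space has the same perfect complexes on its $p$-adic twistor stack as on its relative Fargues–Fontaine curve. We give a short proof, and show that the equivalence survives every base change. The analysis reduces to one linear difference equation, which is solved by a geometric series.

## 1. Introduction

For a Berkovich space $X$ over $\mathbb Q_p$, the paper [ALRS] constructs a morphism of Gelfand stacks
$$\alpha_X:\mathrm{FF}_X\to X^{\mathrm{Div}^1}$$
from the relative Fargues–Fontaine curve of $X^\diamond$ to the $p$-adic twistor stack. For a morphism $X\to W$ there is a relative version
$$\alpha_{X/W}:\mathrm{FF}_X\to X^{\mathrm{Div}^1}\times_{W^{\mathrm{Div}^1}}\mathrm{FF}_W .$$

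**Theorem A** ([ALRS, Theorem 1.15 and §§6.1–6.3]). *Let $X$ be a smooth partially proper rigid space over $\mathbb Q_p$. Then $\alpha_X$ is prim with trivial codualizing complex. The functor $\alpha_X^*$ is fully faithful on quasi-coherent sheaves and is an equivalence on perfect complexes. The same holds:*

- *over every open arc-substack, and more generally after every Berkovich-étale base change;*
- *for the map $\widehat{X^\diamond}\to X^{\mathrm{HT}}$ to the Hodge–Tate stack;*
- *for $\alpha_{X/W}$ and its corresponding variants, when $X$ is smooth and partially proper over a perfectoid space $W$.*

We prove the following stronger statement.

**Theorem B.** *Let $X\to W$ be a rigid smooth morphism of Berkovich spaces over $\mathbb Q_p$. Let $f$ be $\alpha_{X/W}$, or let $W=\operatorname{GSpec}\mathbb Q_p$ and $f=\alpha_X$. Let $f'$ be the base change of $f$ along an arbitrary morphism of Gelfand stacks. Then $f'$ is $0$-proper, hence prim with trivial codualizing complex. The functor $f'^*$ is fully faithful on quasi-coherent sheaves and is an equivalence on perfect complexes.*

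Every map in Theorem A is such a base change, so Theorem B implies Theorem A.

### Previous work

For vector bundles, decompletion goes back to Sen [Se] and Cherbonnier–Colmez [CC], and in the relative case to Kedlaya–Liu [KL2], among others. Its formulation by locally analytic vectors is due to Berger–Colmez [BC], Pan [Pa], Rodríguez Camargo [RC2] and Porat [Po1]. Mikami [Mi] treats families. Bhatt and Zhang proved an equivalent form of the Hodge–Tate case over a perfectoid base by another method; see [Bh].

The only proof of the whole of Theorem A known to me is the original one. Its core, [ALRS, §5], uses:

- integral Hopf algebras and torsion bounds for Lazard resolutions;
- a condition called $\epsilon$-TORS and its stability under rational localization;
- approximation of perfect complexes by trace-class maps in almost mathematics.

It gives $0$-properness and full faithfulness after any base change. It gives the equivalence of perfect complexes for the base changes in Theorem A and for certain other localizations and families.

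### What is new

The equivalence of perfect complexes after arbitrary base change is new. So is the proof, which replaces the tools above by three observations.

1. A statement that is stable under base change only needs checking for $\operatorname{GSpec}\mathbb Q_p$ and $\mathbb A^1$. In both cases the relevant group is $\mathbb Z_p$. The coefficient ring on a fibre carries the trivial action, so no estimate has to be transported along étale maps.
2. The cohomology of $\mathbb Z_p$ is computed by one generator, so we may forget the cocycle condition. A perfect complex can then be resolved by free modules (Lemma 7).
3. A free module is trivialized on the fibre by solving a linear equation $V\gamma(H)=H$ (Lemma 6).

Several ideas are borrowed. The estimate in Lemma 9 is that of Tate–Sen and [CC]. Mahler expansions are used for decompletion in [Po2] and [ALRS]. Localization on the target, and the role of bounds that are uniform in the open subgroup, come from [ALRS]. Lemma 8(1) is Fargues's description of $\mathrm{Div}^1$, as adapted in [ALRS, §4.8]. All of these steps are proved below.

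From [ALRS] we take only the definitions. We do not reprove its separate decompletion theorem for general $p$-adic Lie groups, which we do not need.

## 2. Background and definitions

### 2.1. Gelfand stacks

Gelfand rings and stacks are as in [ABLRS], separable and quasi-finite dimensional. Tensor products are solid and derived; for Banach spaces they are the completed tensor products. A *cover* is an epimorphism. An *element* of a solid module $M$ means an element of $\pi_0M(*)$. For a $p$-adic Lie group $\Pi$, the group stacks $\Pi^{\rm cont}$ and $\Pi^{\rm la}$ are defined by continuous and by locally analytic functions.

A morphism is *rigid étale* if it is locally a composite of open immersions and finite étale maps. A morphism $X\to W$ is *rigid smooth* if $X$ is locally rigid étale over some $\mathbb A^d_W$.

We use the following general facts.

**(G1)** A Gelfand ring $B$ is bounded. That is, every map from a light profinite set $\Omega$ to $B$, after scaling by a power of $p$, extends to a ring map $\mathbb Z_p\langle\Omega\rangle\to B$. Here $\mathbb Z_p\langle\Omega\rangle$ is the $p$-completed free solid $\mathbb Z_p$-algebra on $\Omega$; it is static and $p$-torsion-free [RC1, §2.6].

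**(G2)** Perfect complexes are the dualizable quasi-coherent sheaves. On $\operatorname{GSpec}B$ they are the perfect complexes over $B(*)$ [ABLRS, Proposition 3.3.5, §4.2].

**(G3)** The nilperfectoid rings $A$, those for which $\bar A=A/\mathrm{Nil}^\dagger(A)$ is perfectoid, form a basis of the topology. The ideal $\mathrm{Nil}^\dagger(A)$ lies in the Jacobson radical. Every arc-cover of $\bar A$ is refined by one induced by a cover of $A$, because the de Rham stack functor preserves covers. If $X'\to X$ is rigid étale, lifts of a map $V\to X$ to $X'$ are the same as lifts of $V^\diamond\to X^\diamond$ to $X'^\diamond$ [ABLRS, §§4.6, 4.7, 5.6].

**(G4)** Maps of affinoids are $0$-proper. Being $0$-proper is stable under composition and base change and is local on the target. It is local on the source along $0$-proper maps $e$ with $e_*\mathcal O$ descendable. A $0$-proper map $f$ is prim with trivial codualizing complex; in particular $f_*$ satisfies base change and the projection formula. See [Sch, §§6–7] and [HM, §4.5, Corollary 4.7.5].

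### 2.2. Fargues–Fontaine curves

For an affinoid perfectoid space $S$ of characteristic $p$, let $Y_S$ be the punctured Fargues–Fontaine disc, and let $\mathrm{FF}_S=Y_S/\varphi^{\mathbb Z}$.

**(C1)** The functor $Y$ extends to a functor from arc-stacks to Gelfand stacks that preserves colimits and fibre products [ABLRS, §4.4]. It preserves open immersions and finite étale maps. We have $Y_S^\diamond=S\times\operatorname{Spd}\mathbb Q_p$ and $Y_{S\times\underline\Pi}=Y_S\times\Pi^{\rm cont}$. See [KL1] and [FS, §II.1].

**(C2)** We have $H^0(\mathrm{FF}_S,\mathcal O)=C(|S|,\mathbb Q_p)$, and classes in $H^1(\mathrm{FF}_S,\mathcal O)$ vanish arc-locally on $S$. The map $\varepsilon\mapsto\log[\varepsilon]$ identifies $\mathrm{BC}(S):=1+\mathcal O(S)^{\circ\circ}$ with $H^0(\mathrm{FF}_S,\mathcal O(1))$. Line bundles of degree one are arc-locally isomorphic to $\mathcal O(1)$ [FS, §II.2].

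Let $G$ be the open disc $|x-1|<1$. Let $\tilde G=\varprojlim_{x\mapsto x^p}G$, the limit in Gelfand stacks. Let $\hat G$ be the generic fibre of the $(p,x-1)$-adic completion of $\mathbb Z_p[x^{1/p^\infty}]$. Put $I=\mathbb Z[1/p]\cap[0,1)$. Above a Banach affinoid $\operatorname{GSpec}R\to G$, the spaces $\tilde G$ and $\hat G$ have rings
$$R_\infty=\bigoplus_{r\in I}Rx^r,\qquad \hat R=\widehat{\bigoplus_{r\in I}}\,Rx^r. \tag{1}$$
Put $Z=\tilde G\setminus\{1\}$ and $\hat Z=\hat G\setminus\{1\}$, and call their coordinate $q$.

**(C3)** Let $S_0=\mathrm{BC}\setminus\{1\}=\operatorname{Spd}\mathbb Q_p^{\rm cyc}$. Teichmüller lifts of the coordinates identify $Y_{S_0}=\hat Z$ and $Y_{S_0\times\mathrm{BC}}=\hat Z\times\hat G$. This is the usual computation of the Witt vectors of a perfected power series ring.

### 2.3. The twistor stack

Let $A$ be nilperfectoid, and let $S_A$ be the tilt of the perfectoid space of $\bar A$. The thickened curve is the pushout of Berkovich spaces
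$$\mathrm{FF}_A=\mathrm{FF}_{S_A}\sqcup_{\operatorname{GSpec}\bar A}\operatorname{GSpec}A .$$
By Milnor patching [Lu, §16.2], a vector bundle $\mathcal E$ on it is a pair of bundles on $\mathrm{FF}_{S_A}$ and on $A$, identified over $\bar A$. Moreover
$$R\Gamma(\mathrm{FF}_A,\mathcal E)=R\Gamma(\mathrm{FF}_{S_A},\mathcal E)\times_{\mathcal E_{\bar A}}\mathcal E_A. \tag{2}$$
The bundle $\mathcal O(1)$ is extended to $\mathrm{FF}_A$ using its trivialization on $Y_{S_A}$.

A *degree one divisor* $D$ is given by a line bundle of degree one and a section that is nonzero on every geometric fibre; $D$ is the derived zero locus. The stack $X^{\mathrm{Div}^1}$ is the sheafification of
$$A\mapsto\{\text{a degree one divisor }D\text{ on }\mathrm{FF}_A,\ \text{a map }D\to X\}.$$
In [ALRS] this stack is written as the limit of the prismatization along $\varphi$, modulo $\varphi$. The prismatization uses $Y_{S_A}$ thickened at the translates $\varphi^n(\operatorname{GSpec}\bar A)$ for $n\ge0$. The limit thickens all $n\in\mathbb Z$, and the quotient gives the description above.

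The same moduli problem on the curves $\mathrm{FF}_S$ is the arc-stack $T_X=X^\diamond/\varphi^{\mathbb Z}$, and $\mathrm{FF}_X=Y_{T_X}$.

A point $y\in Y_S(A)$ induces a map $S_A\to S$. Together with $y$, this gives a map $\tilde y:\mathrm{FF}_A\to\mathrm{FF}_S$. For $(D\to X)\in T_X(S)$, the restriction of $\alpha_X$ to $Y_S$ is
$$y\mapsto(\tilde y^{*}D\to D\to X). \tag{3}$$

Restricting divisors to $\operatorname{GSpec}A\subset\mathrm{FF}_A$ defines a divisor $X^{\rm HT}$ on $X^{\mathrm{Div}^1}$. By (3), its pullback to $\mathrm{FF}_S$, for an untilt $S^\sharp\to X$, is $S^\sharp$. So $\widehat{X^\diamond}\to X^{\rm HT}$ is a base change of $\alpha_X$. The same holds in the relative case.

## 3. Decompletions

**Definition.** A morphism $f$ of Gelfand stacks is a *decompletion* if it is $0$-proper and every base change $f'$ satisfies:

- (a) $\mathcal O\to f'_*\mathcal O$ is an isomorphism;
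- (b) $f'^*f'_*P\to P$ is an isomorphism for every perfect complex $P$.

**Lemma 1.**

1. *If $f$ is a decompletion, then $f^*$ is fully faithful and is an equivalence on perfect complexes.*
2. *Decompletions are stable under base change and composition.*
3. *Being a decompletion is local on the target. For a $0$-proper map, it suffices to check (a) and (b) over the affinoids that map to some member of a given cover of the target.*

*Proof.* By (a) and the projection formula, $f^*$ is fully faithful. By (b), its essential image contains every perfect $P$ and its dual. A fully faithful symmetric monoidal functor reflects duality data, so the preimage of $P$ is dualizable, hence perfect. This proves (1), and (2) follows.

For (3), $0$-properness is local by (G4). The maps in (a) and (b) commute with base change, so they can be tested on a cover. Any stack over the target is covered by affinoids of the stated kind. ∎

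We must therefore show that the maps $f$ of Theorem B are decompletions.

## 4. Towers with a spectral gap

Let $\Gamma=\gamma^{\mathbb Z_p}\cong\mathbb Z_p$. Put $\gamma_k=\gamma^{p^k}$ and $\Gamma_k=\gamma_k^{\mathbb Z_p}$. Let $\Gamma$ act continuously and isometrically on a Banach $\mathbb Q_p$-algebra $\hat R$ with a submultiplicative norm. Let $R_0\subset R_1\subset\cdots$ be closed $\Gamma$-stable subalgebras, with uncompleted colimit $R_\infty$. We assume that $\hat R$ and $R_\infty$ are Gelfand rings in the sense of §2.1, and that the following holds.

**(Gap)** There is $\rho\in(0,1)$ with this property. For every $k\geq0$ there is an orthogonal $\Gamma$-stable decomposition $\hat R=R_k\oplus Q_k$, such that $\gamma_k-1$ is invertible on $Q_k$ and
$$\|\gamma_k-1\|_{R_k}<\rho,\qquad \|(\gamma_k-1)^{-1}\|_{Q_k}<\rho^{-1}.$$

For $r\in R_k$ we have $\gamma_k^z(r)=\sum_j\binom zj(\gamma_k-1)^jr$. So orbit maps are locally analytic, and they define an action of $\Gamma^{\rm la}$ on $\operatorname{GSpec}R_\infty$.

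**Proposition 2.** *The map $f:\operatorname{GSpec}\hat R/\Gamma^{\rm cont}\to\operatorname{GSpec}R_\infty/\Gamma^{\rm la}$ is a decompletion.*

The proof takes up the rest of this section.

### 4.1. The fibres

Let $C_l=C^{\rm la}(\Gamma_l)\otimes\hat R$. Give it the $\Gamma_l$-action
$$(g\star h)(g')=g\big(h(g^{-1}g')\big).$$
Orbit maps give an invariant ring map $R_\infty\to C_l$.

Fix a Gelfand $R_\infty$-algebra $B$, and put $B_l=C_l\otimes_{R_\infty}B$. The base change of $f$ to $\operatorname{GSpec}B$ is
$$f_B:\ \operatorname{GSpec}B_0/\Gamma^{\rm cont}=\operatorname{GSpec}B_l/\Gamma_l^{\rm cont}\longrightarrow\operatorname{GSpec}B .$$
The equality holds for every $l$, because $B_0$ is induced from its direct factor $B_l$. The group acts trivially on $B$.

Let $e:*\to */\Gamma^{\rm cont}$ be the universal torsor. It is $0$-proper, since it is locally a map of affinoids. By Mahler's theorem, $\gamma-1$ is surjective on $C(\Gamma)$ with kernel $\mathbb Q_p$. Hence there is a fibre sequence
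$$\mathcal O\to e_*\mathcal O\xrightarrow{\gamma-1}e_*\mathcal O .$$
So $e_*\mathcal O$ is descendable, and $*/\Gamma^{\rm cont}\to *$ is $0$-proper. Now $f_B$ is a locally affinoid map to $\operatorname{GSpec}B\times */\Gamma^{\rm cont}$, followed by the projection. Thus $f_B$ is $0$-proper. Taking $B=R_\infty$, so is $f$.

Tensor the same sequence for $\Gamma_l$ with a sheaf $P$ and push forward. If $P_l$ denotes the pullback of $P$ to $B_l$, we get
$$f_{B*}P=\operatorname{fib}(\gamma_l-1:P_l\to P_l). \tag{4}$$
By Lemma 1(3), it remains to prove (a) and (b) for $f_B$.

### 4.2. A bounded antidifference operator

For a Banach space $M$, let $C^\rho(\Gamma_k,M)$ be the space of functions
$$h(\gamma_k^z)=\sum_{j\ge0}m_j\binom zj,\qquad |m_j|\rho^{-j}\to0,$$
with norm $\sup_j|m_j|\rho^{-j}$. Let $\tau$ be the shift $z\mapsto z+1$, and let $\Delta=\tau-1$. We record four properties.

**(i)** The norm is submultiplicative if that of $M$ is. Indeed, $\binom zi\binom zj$ is an integer combination of the $\binom zn$ with $n\le i+j$.

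**(ii)** We have $\|\Delta\|\le\rho$, because $\Delta\binom zj=\binom z{j-1}$. So translations are isometries. The right inverse $J:\binom zj\mapsto\binom z{j+1}$ of $\Delta$ has norm at most $\rho^{-1}$.

**(iii)** For $l>k$, restriction $C^\rho(\Gamma_k,M)\to C^\rho(\Gamma_l,M)$ has norm at most $1$. Indeed, the $j$-th coefficient of the restriction is the value of $(\tau^{p^{l-k}}-1)^jh$ at $z=0$, and $\|\tau^{p^{l-k}}-1\|\le\max(\rho/p,\rho^p)<\rho$.

**(iv)** We have $C^{\rm la}(\Gamma_l)=\varinjlim_{k\ge l}\operatorname{Ind}_{\Gamma_k}^{\Gamma_l}C^\rho(\Gamma_k,\mathbb Q_p)$. To see this, let $\mathrm{LA}_n$ be the space of functions on $\mathbb Z_p$ that are analytic on the cosets of $p^n\mathbb Z_p$. By Amice's theorem [Am], it has the orthonormal basis $\lfloor j/p^n\rfloor!\binom zj$. So $C^\rho$ maps boundedly into $\mathrm{LA}_n$ for large $n$. Conversely, $\|\tau^{p^k}-1\|\le p^{n-k}<\rho$ on $\mathrm{LA}_n$ for large $k$. So $\mathrm{LA}_n$ maps boundedly into $C^\rho$ on each coset of $p^k\mathbb Z_p$.

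Put $E_k=C^\rho(\Gamma_k,\hat R)\subset C_k$. It is a Banach algebra on which $\star$ is isometric.

**Lemma 3.** *On $E_k$, the operator $\gamma_k\star-1$ has a right inverse $\sigma_k$ of norm at most $\rho^{-1}$. Its kernel is $R_k$, embedded by orbit maps.*

*Proof.* Let $\delta$ be $\gamma_k-1$ acting on values. Then $1-\gamma_k\star=\tau^{-1}(\Delta-\delta)$.

On $C^\rho(\Gamma_k,Q_k)$ we have $\|\delta^{-1}\Delta\|<1$. So $\Delta-\delta$ is invertible there, with inverse of norm less than $\rho^{-1}$.

On $C^\rho(\Gamma_k,R_k)$ we have $\|\delta J\|<1$. So $J(1-\delta J)^{-1}$ is a right inverse of $\Delta-\delta$, of norm at most $\rho^{-1}$. The kernel there consists of the series with $m_{j+1}=\delta m_j$, which are the orbit maps. ∎

By (iv), $C_l=\varinjlim_k\operatorname{Ind}_{\Gamma_k}^{\Gamma_l}E_k$. The element $\gamma_l$ permutes the factors of each induced module cyclically. So Lemma 3 gives an exact sequence of $R_\infty$-modules
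$$0\to R_\infty\to C_l\xrightarrow{\gamma_l\star-1}C_l\to0 .$$
From now on we omit $\star$. Tensoring with $B$ gives
$$B=\operatorname{fib}(\gamma_l-1:B_l\to B_l). \tag{5}$$
Together with (4), this proves (a).

### 4.3. Picard iteration

The ring $B$ need not be normed or static. The next lemma lets us compute as if it were both.

**Lemma 4.** *Let $M$ be a Banach space. Given finitely many elements of $B\otimes M$, there are a Banach algebra $F$ and a ring map $F\to B$ such that they all come from $F\otimes M$.*

*Proof.* The module $\pi_0B$ is a quotient of a direct sum of free solid vector spaces on light profinite sets. So the elements come from $\mathbb Q_p^{\square}[\Omega]\otimes M$ for a single map $\Omega\to B$. After scaling, (G1) shows that they come from $\mathbb Z_p\langle\Omega\rangle\otimes M$.

Write $M=(\widehat\bigoplus\,\mathbb Z_p)[1/p]$. Solid tensor products of connective $p$-complete modules are $p$-complete [Ma, Proposition 2.12.10]. So the elements of $\mathbb Z_p\langle\Omega\rangle\otimes M$ form the space $(\widehat\bigoplus\, F^+)[1/p]$, where $F^+=\mathbb Z_p\langle\Omega\rangle(*)$. Take $F=F^+[1/p]$ with the $p$-adic norm. ∎

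A matrix $V$ over $B_0\otimes C(\Gamma)$ can be evaluated at any $g\in\Gamma$. This gives a matrix $V(g)$ over $B_0$, and hence over each $B_l$.

**Lemma 5.** *Suppose $V(1)=1$. Then there is a Banach algebra $F\to B$ such that, for all large $l$, the matrix $V(\gamma_l)$ over $B_l$ is the image of a matrix $1+N$ over $F\otimes E_l$ with $|N|<\rho$.*

*Proof.* The map $B\otimes C_0\to B_0$ is surjective on $\pi_0$. So $V-1$ lifts to $B\otimes C_0\otimes C(\Gamma)$. Restrict the lift to $\Gamma_k$ in both group variables. By (iv), for large $k$ it comes from $B\otimes E_k\otimes C(\Gamma_k)$.

By Lemma 4 it then comes from a continuous matrix-valued function $\tilde N$ on $\Gamma_k$ with entries in $F\otimes E_k$. Since $V(1)=1$, we may subtract the constant $\tilde N(1)$ and so assume $\tilde N(1)=0$. Then $|\tilde N(\gamma_l)|<\rho$ for all large $l$. By (iii), the image $N$ of $\tilde N(\gamma_l)$ over $F\otimes E_l$ satisfies the same bound. ∎

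**Lemma 6.** *Suppose $V(1)=1$. Then for all large $l$ there is an invertible matrix $H$ over $B_l$ with $V(\gamma_l)\,\gamma_l(H)=H$.*

*Proof.* Take $F$ and $N$ from Lemma 5, and let $\Gamma_l$ act trivially on $F$. On matrices over $F\otimes E_l$, the map
$$H\mapsto1-\sigma_l\big(N\,\gamma_l(H)\big)$$
is a contraction, with constant $|N|/\rho<1$. Its fixed point satisfies $|H-1|<1$, so it is invertible. Applying $\gamma_l-1$ gives $\gamma_l(H)-H=-N\gamma_l(H)$, that is, $(1+N)\gamma_l(H)=H$. Now apply the equivariant ring map $F\otimes E_l\to B_l$. ∎

### 4.4. Perfect complexes

Let $\iota,a:B_0\to B_0\otimes C(\Gamma)$ be the inclusion and the coaction. A *family* on a perfect $B_0$-module $P$ is a map $\psi:a^*P\to\iota^*P$ with $\psi(1)\simeq\mathrm{id}$. We impose no cocycle condition.

Let $\mathcal D_l$ be the stable $\infty$-category of perfect $B_l$-modules with a $\gamma_l$-semilinear endomorphism, and let $\mathbf 1_l=(B_l,\gamma_l)$. A family defines an object
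$$P_l=\big(P\otimes_{B_0}B_l,\ \psi(\gamma_l)\big)\in\mathcal D_l .$$

**Lemma 7.** *For all large $l$, the object $P_l$ lies in the thick subcategory generated by $\mathbf 1_l$.*

*Proof.* If $P$ is free, then $\psi$ is a matrix $V$ with $V(1)=1$. Lemma 6 gives $P_l\cong\mathbf 1_l^{\oplus r}$.

If $P$ is projective, choose $P'$ with $P\oplus P'$ free. Give $P'$ the family obtained from the identity matrix by including $P'$ and projecting back. Then $P$ is a direct summand of a free module with a family, and the first case applies.

In general, shift $P$ so that it has homological Tor-amplitude $[0,n]$, and argue by induction on $n$. We may assume $n>0$. Choose $\pi:L=B_0^r\to P$ surjective on $\pi_0$. Its fibre $K$ has Tor-amplitude $[0,n-1]$.

A *lift* of $\psi$ is a map $\chi:a^*L\to\iota^*L$ together with a homotopy $\iota^*\pi\circ\chi\simeq\psi\circ a^*\pi$. Lifts exist because $L$ is free. Their homotopy classes form a torsor under $(\pi_0\,\iota^*K)^r$.

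Evaluation at $1$ maps this torsor to the $(\pi_0K)^r$-torsor of lifts of $\mathrm{id}_P$. This map is surjective, because $\pi_0\,\iota^*K\to\pi_0K$ is split by $\iota$. So we can choose a lift that evaluates to the identity of the arrow $L\to P$.

Then $\chi$ is a family on $L$, and the induced map on fibres is a family on $K$. We get a fibre sequence $K_l\to L_l\to P_l$ in $\mathcal D_l$. The free case and the induction hypothesis finish the proof. ∎

*End of the proof of Proposition 2.* For $(M,\psi)\in\mathcal D_l$, consider the map
$$\operatorname{fib}(\psi-1)\otimes_BB_l\to M .$$
It is a natural transformation of exact functors. By (5) it is an isomorphism for $\mathbf 1_l$, and hence on the thick subcategory that $\mathbf 1_l$ generates.

Let $P$ be a perfect complex on the source of $f_B$. Its descent datum is a family on its pullback to $B_0$. By Lemma 7, the displayed map is an isomorphism for $P_l$ when $l$ is large. By (4), that map is the pullback of $f_B^*f_{B*}P\to P$ to the cover $\operatorname{GSpec}B_l$. This proves (b). ∎

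## 5. The point and the affine line

**Lemma 8.**

1. *The map $\alpha_{\mathbb Q_p}$ is the natural map*
$$\hat Z/\mathbb Q_p^{\times,\rm cont}\to Z/\mathbb Q_p^{\times,\rm la},\qquad g\cdot q=q^g .$$
2. *The base change of $\alpha_{\mathbb A^1/\mathbb Q_p}$ along the cover $\hat Z\to\mathrm{FF}_{\mathbb Q_p}$ is the natural map*
$$(\hat Z\times\hat G)/\mathbb Q_p^{\rm cont}\to(\hat Z\times\tilde G)/\mathbb Q_p^{\rm la},\qquad g\cdot(q,x)=(q,q^gx).$$

*Proof.* *Sections.* The map $\log:\tilde G\to\mathbb A^1$ is a limit of rigid étale maps. The space $\mathbb Q_p^{\rm la}$ is the intersection of the open neighbourhoods of $\mathbb Q_p$ in $\mathbb A^1$. By (G3), for nilperfectoid $A$ we have
$$\tilde G(A)=\tilde G(\bar A)\times_{\bar A}A,\qquad \mathbb Q_p^{\rm la}(A)=C(|S_A|,\mathbb Q_p)\times_{\bar A}A .$$
Tilting gives $\tilde G(\bar A)=\mathrm{BC}(S_A)$. So (2) and (C2) give the following spaces of global sections:
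$$\Gamma(\mathrm{FF}_A,\mathcal O)=\mathbb Q_p^{\rm la}(A),\qquad \Gamma(\mathrm{FF}_A,\mathcal O(1))=\tilde G(A). \tag{6}$$
Addition of sections of $\mathcal O(1)$ becomes multiplication in $\tilde G$, and scaling by $g$ becomes $x\mapsto x^g$. Both claims can be checked on $\bar A$ and after applying $\log$.

Let $y\in Y_S(A)$. Under (6), the section $\tilde y^*\log[\varepsilon]$ corresponds to $(y^*[\varepsilon^{1/p^n}])_n$. For $g\in C(|S|,\mathbb Q_p)$, the section $\tilde y^*g$ corresponds to $y^*g$. Thus, in the coordinates (C3), pullback of sections along $\tilde y$ gives the natural maps $\hat G\to\tilde G$ and $\mathbb Q_p^{\rm cont}\to\mathbb Q_p^{\rm la}$.

*The point.* Let $\mathcal L$ be a line bundle of degree one on $\mathrm{FF}_A$. By (C2) and (G3), after a cover of $A$ it is isomorphic to $\mathcal O(1)$ on $\mathrm{FF}_{S_A}$. The resulting generator of $\mathcal L_{\bar A}$ lifts to a generator of $\mathcal L_A$. By patching, $\mathcal L\cong\mathcal O(1)$.

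So the stack of degree one divisors is the space of fibrewise nonzero sections of $\mathcal O(1)$, modulo $\operatorname{Aut}\mathcal O(1)$. By (6) this is $Z/\mathbb Q_p^{\times,\rm la}$. In the same way $T_{\mathbb Q_p}=S_0/\underline{\mathbb Q_p^\times}$, and so $\mathrm{FF}_{\mathbb Q_p}=\hat Z/\mathbb Q_p^{\times,\rm cont}$.

*The line.* Let $t$ be the tautological section of $\mathcal O(1)$ on $\mathrm{FF}_{S_0}$. Trivialize $\mathcal O(1)$ on its zero locus $\operatorname{GSpec}\mathbb Q_p^{\rm cyc}$. For $y\in\hat Z(A)$, the associated divisor $D$ on $\mathrm{FF}_A$ then sits in a fibre sequence
$$\mathcal O\xrightarrow{\ \tilde y^*t\ }\mathcal O(1)\to\mathcal O_D .$$
Maps $D\to\mathbb A^1$ are sections of $\mathcal O_D$. Since $A\to\bar A$ is surjective, (2) gives $H^1(\mathrm{FF}_A,\mathcal O)=H^1(\mathrm{FF}_{S_A},\mathcal O)$. Classes in this group vanish after a cover of $A$. So sections of $\mathcal O_D$ lift locally to $\mathcal O(1)$.

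By (6), the target in part (2) is therefore $(\hat Z\times\tilde G)/\mathbb Q_p^{\rm la}$. In the same way $T_{\mathbb A^1}\times_{T_{\mathbb Q_p}}S_0=(S_0\times\mathrm{BC})/\underline{\mathbb Q_p}$. Applying $Y$ gives the source.

*The maps.* By (3), $\alpha$ is pullback along $\tilde y$. So in both cases it lifts to the Čech nerves of these presentations, where it is pullback of sections. We saw that this is the natural map. All terms of the nerves are locally spectra of static rings, so there are no higher coherences to check. ∎

**Lemma 9.** *Both maps in Lemma 8 are decompletions.*

*Proof.* We cover the targets by quotients $\operatorname{GSpec}R_\infty/\Gamma^{\rm la}$. Here $R_\infty$ and $\hat R$ are as in (1), $\hat R$ has the maximum norm, and $\Gamma$ is an open subgroup of $\Pi=\mathbb Q_p^\times$ or $\Pi=\mathbb Q_p$. We have $\Pi^{\rm cont}/\Gamma^{\rm cont}=\Pi/\Gamma=\Pi^{\rm la}/\Gamma^{\rm la}$. So the base change to such a chart is the map of Proposition 2, and it suffices to verify (Gap).

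*Charts for the point.* At any point of $Z$, some $u=q^{1/p^n}$ differs from $1$. Choose $\lambda_1<\lambda_2<1$ in $p^{\mathbb Q}$, on either side of the value of $|u-1|$ at that point. Take them so close together that there is a $\rho$ with
$$\max(\lambda_2^p,\lambda_2/p)<\rho<\lambda_1 .$$
Let $R$ be the ring of the annulus $\lambda_1\le|u-1|\le\lambda_2$, with the spectral norm. Put $x=u$ and $\gamma=1+p^e$, with $e\geq 2$.

The powers $(u-1)^j$, $j\in\mathbb Z$, form an orthogonal basis of $R$. For $g\in\Gamma$ it follows that
$$\|g-1\|_R\le\Big|\frac{u^g-1}{u-1}-1\Big| .$$
For large $e$, this is less than $\rho$ for all $g\in\Gamma$.

*Charts for the line.* Keep $n$, $u$ and $\rho$, and let $\Lambda$ be the ring $\hat R$ of the chart just constructed. The spaces $\operatorname{GSpec}\Lambda$ cover $\hat Z$. Let $R$ now be the ring of the disc $|x-1|\le\lambda$ over $\Lambda$, with the Gauss norm, for some $\lambda<1$ in $p^{\mathbb Q}$.

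Put $\gamma=p^{e-n}\in\mathbb Q_p$, so that $\gamma(x)=u^{p^e}x$. For large $e$ and all $g\in\Gamma$,
$$\|g-1\|_R\le|u^{p^e}-1|/\lambda<\rho .$$

*The gap.* Let $P_m\subset\hat R$ be the sum of the $Rx^r$ for which $r$ has denominator exactly $p^m$. In both cases $\Gamma$ acts isometrically and preserves each $P_m$. In both cases $\|g-1\|_R<\rho$ for all $g\in\Gamma$, and
$$\gamma_k(x^r)=u^{s}x^r,\qquad s=c_kp^{k+e}r,\quad c_k\in\mathbb Z_p^\times .$$
Hence, for $h\in R$,
$$(\gamma_k-1)(hx^r)=\big((u^s-1)h+u^s(\gamma_kh-h)\big)x^r. \tag{7}$$
The second term defines an operator of norm less than $\rho$. The ring $\mathbb Z_p[[u-1]]$ maps into the unit ball of $R$, and
$$|u^p-1|<\rho,\qquad |(u-1)^{-1}|=\lambda_1^{-1}<\rho^{-1}.$$
There are three cases.

- **$m<k+e$.** Here $s\in p\mathbb Z_p$, so $u^p-1$ divides $u^s-1$ in $\mathbb Z_p[[u-1]]$. By (7), $\|\gamma_k-1\|_{P_m}<\rho$.
- **$m=k+e$.** Here $s\in\mathbb Z_p^\times$, so $(u^s-1)/(u-1)$ is a unit of $\mathbb Z_p[[u-1]]$. By (7) and a geometric series, $\gamma_k-1$ is invertible on $P_m$, with inverse of norm at most $\lambda_1^{-1}$.
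- **$m>k+e$.** Put $j=m-e$. The previous case applies to $\gamma_j$, and on $P_m$
$$(\gamma_k-1)^{-1}=(1+\gamma_k+\dots+\gamma_k^{p^{j-k}-1})(\gamma_j-1)^{-1}.$$
This again has norm at most $\lambda_1^{-1}$.

So (Gap) holds with $R_k=\bigoplus_{m<k+e}P_m$ and $Q_k=\widehat\bigoplus_{m\ge k+e}P_m$. ∎

## 6. Proof of Theorem B

Call a morphism $X\to W$ of Berkovich spaces *good* if $\alpha_{X/W}$ is a decompletion.

*Base change.* The functors $X\mapsto\mathrm{FF}_X$ and $X\mapsto X^{\mathrm{Div}^1}$ preserve fibre products. So $\alpha_{X\times_WW'/W'}$ is a base change of $\alpha_{X/W}$. Good morphisms are therefore stable under base change.

*Composition.* For $X\to W'\to W$, the map $\alpha_{X/W}$ is $\alpha_{X/W'}$ followed by a base change of $\alpha_{W'/W}$. So good morphisms are stable under composition.

*Open immersions and finite étale maps.* Let $X'\to X$ be such a map. We show that $\alpha_{X'/X}$ is an isomorphism. It suffices to check this over $Y_S$, for an untilt $S^\sharp\to X$. Let $S'\to S$ be the tilt of $S^\sharp\times_XX'$. The source of $\alpha_{X'/X}$ then becomes $Y_{S'}$.

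Let $y\in Y_S(A)$. By (C1) and (G3), lifts of $y$ to $Y_{S'}$ are lifts of $S_A\to S$ to $S'$. On the other hand, the divisor $D=\tilde y^*S^\sharp$ has $D^\diamond=S_A$. By (G3), lifts of $D\to X$ to $X'$ are also lifts of $S_A\to S$ to $S'$. So $\alpha_{X'/X}$ is an isomorphism.

*Locality on the source.* Let $\{U_i\}$ be an open cover of $X$. Then the $U_i^{\mathrm{Div}^1}$ cover $X^{\mathrm{Div}^1}$. Indeed, a degree one divisor on $\mathrm{FF}_A$ has the same underlying topological space as $\operatorname{GSpec}A$, so locally on $A$ it maps into some $U_i$. Over $U_i^{\mathrm{Div}^1}$, the map $\alpha_{X/W}$ restricts to $\alpha_{U_i/W}$, by the previous step. By Lemma 1(3), $X\to W$ is good if every $U_i\to W$ is good.

By Lemma 9 and Lemma 1(3), $\mathbb A^1\to\operatorname{GSpec}\mathbb Q_p$ is good. By base change and composition, so is $\mathbb A^d_W\to W$. By the remaining steps, so is every rigid smooth morphism.

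Finally, $\alpha_X$ is $\alpha_{X/\mathbb Q_p}$ followed by a base change of $\alpha_{\mathbb Q_p}$, which is a decompletion by Lemma 9. So the maps of Theorem B are decompletions, and so are all their base changes. Lemma 1(1) and (G4) complete the proof. ∎
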